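\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Radon}{Radon's Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\k{\mathbf{k}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Toric bundles with non-Noetherian Cox rings]{An elementary construction of projectivized toric vector bundles with non-Noetherian Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez, Hering, Payne, and S\"u{\ss} on the existence of projectivized toric vector bundles that are not Mori dream spaces. Our bundles are kernels of explicit monomial matrices with two rows, and in every rank and dimension the failure of finite generation comes from the same computation with forms in three variables. The construction works in any characteristic, on every smooth projective toric variety of Picard number at least three.
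\end{abstract}

\maketitle

\section{Introduction}

The Cox ring of a smooth projective toric variety is a polynomial ring, and Hering, Musta\c{t}\u{a}, and Payne raised the question of whether finite generation persists for projectivized toric vector bundles \cite{HMP}. It does in rank two \cite{Gonzalez, HausenSuess}. Gonz\'alez, Hering, Payne, and S\"u{\ss} found counterexamples in higher rank, on all smooth projective toric varieties with enough rays \cite[Theorem~1.1]{GHPS}. They build a bundle from very general hyperplanes, using Klyachko's classification, and relate its Cox ring to that of a blowup of projective space, by constructing a geometric quotient and applying a theorem of Hausen and S\"u{\ss}. They then invoke Mukai's theorem on such blowups, which rests on an infinite group of Cremona transformations \cite{Mukai}. The later descriptions of the Cox ring by Kaveh and Manon \cite{KavehManon} and by N{\o}dland \cite{Nodland} can replace the quotient in this argument, but Mukai's theorem is still needed to finish it.

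Here we choose different bundles, for which none of these steps is necessary. Beyond the basic properties of toric varieties and projective bundles, the only result we use is Radon's theorem on convex hulls.

We fix an algebraically closed field $\k$ and a smooth projective toric variety $X$ over $\k$, and write $d$ for its dimension and $n$ for the number of rays in its fan. A \emph{toric vector bundle} is a vector bundle $\F$ on $X$ that is equivariant for the dense torus $T$. It is \emph{split} if it is a direct sum of line bundles, and $\P(\F)$ denotes its bundle of one-dimensional quotients.

\begin{thm} \label{thm:main}
Suppose $\k^*$ contains an element of infinite order, $n \geq d+3$, and $r \geq \max\{d,3\}$. Then $X$ carries a non-split toric vector bundle $\F$ of rank $r$ for which the Cox ring of $\P(\F)$ is not Noetherian, and hence not finitely generated.
\end{thm}

\noindent This contains \cite[Theorem~1.1]{GHPS}, whose hypotheses are that $\k$ is uncountable, $n > r \geq d$, and $\frac{1}{r} + \frac{1}{n-r} \leq \frac{1}{2}$. Indeed, a field has only countably many roots of unity, and the last inequality forces $r \geq 3$ and $n \geq r+3$.

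\begin{remark}
That inequality is sharp for bundles given by general hyperplanes \cite[Corollary~3.7]{GHPS}. Our bundles are not of this form, which is why their rank need not be bounded in terms of $n$. We do not revisit the results of \cite{GHPS} on pseudoeffective cones or on cotangent bundles.
\end{remark}

\begin{remark}
Several of the ingredients are known. The idea that a non-torsion line bundle on a plane cubic obstructs finite generation appears in Zariski's paper \cite{Zariski}. Proposition~\ref{prop:forms} follows the plan of Steinberg's treatment \cite{Steinberg} of Nagata's example \cite{Nagata}, with the nine points on a singular cubic replaced by three weighted points on a triangle. The exponents $3$ and $2$ are borrowed from Roberts' counterexample to Hilbert's fourteenth problem in characteristic zero \cite{Roberts}. For the base $\P^2$, Kaveh and Manon sketch an example of rank three that is not a Mori dream space \cite[Example~5.15]{KavehManon}. What we add is a matrix that encodes the triangle in two rows, and the use of Radon's theorem to turn it into a bundle of the required rank on an arbitrary $X$.
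\end{remark}

The smallest instance of the construction already contains the whole computation.

\begin{example} \label{ex:quadric}
Take coordinates $(x_2:x_3)$ and $(x_1:x_4)$ on the two factors of $\P^1 \times \P^1$, and let $\lambda \in \k^*$ have infinite order. The matrix
\[
\begin{pmatrix}
x_1 & 0 & 0 & -x_2^2 & x_3^2 \\
0 & x_2^3 & x_3^3 & x_1^2x_2^2 & -\lambda x_1^2x_3^2
\end{pmatrix}
\]
defines a surjection
\[
\O(0,-3) \oplus \O(-3,0)^{\oplus 2} \oplus \O(-2,-2)^{\oplus 2} \longrightarrow \O(0,-2) \oplus \O.
\]
Its kernel is a toric vector bundle of rank three, and Theorem~\ref{thm:kernel} shows that its projectivization is not a Mori dream space. On other toric varieties we append columns to keep the matrix surjective. These columns have no effect on the graded pieces of the Cox ring that we examine.
\end{example}

\section{Preliminaries} \label{sec:prelim}

We refer to \cite{Fulton} for toric varieties. Let $D_1, \ldots, D_n$ be the invariant prime divisors in $X$. For an invariant divisor $L$, we view $\O(L)$ as a sheaf of rational functions, with the induced action of $T$. Its invariant global sections are the constants if $L \geq 0$, and are zero otherwise.

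Let $\F$ be a toric vector bundle of rank at least two, with fiber $F$ at the identity $1_T$, and set
\[
R(m,L) = H^0(X, \Sym^m \F \otimes \O(L))^T.
\]
An invariant section is determined by its value at $1_T$, so $R(m,L)$ is a subspace of $\Sym^m F$.

Choose a group $K$ of invariant divisors that maps isomorphically onto $\Cl(X)$. By the projective bundle formula, the Cox ring $\cR(\P(\F))$ is the direct sum of the spaces $H^0(X, \Sym^m \F \otimes \O(L))$, for $m \geq 0$ and $L \in K$. Decompose each of these into eigenspaces for $T$. Division by a character $\chi$ identifies the sections that transform like $\chi$ with $R(m, L + \dv \chi)$, compatibly with products. Every invariant divisor is uniquely of the form $L + \dv \chi$, so
\begin{equation} \label{eq:cox}
\cR(\P(\F)) = \bigoplus_{m \geq 0} \, \bigoplus_{L} R(m,L),
\end{equation}
where $L$ now runs over all invariant divisors. This grading is standard; see \cite[Section~5]{KavehManon} or \cite[Section~2]{GeorgeManon}.

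\begin{lem} \label{lem:sections}
Suppose $\F$ is a toric subbundle of $\E = \bigoplus_j \O(-G_j)$, where the $G_j$ are invariant divisors, and let $\{z_j\}$ be the standard basis of the fiber of $\E$ at $1_T$. Then $R(m,L)$ consists of those $f \in \Sym^m F \subset \k[z]$ in which every monomial $\prod z_j^{e_j}$ satisfies $\sum e_j G_j \leq L$.
\end{lem}

\begin{proof}
The bundle $\Sym^m \E \otimes \O(L)$ is the direct sum of the line bundles $\O(L - \sum e_j G_j)$ with $\sum e_j = m$, so the stated monomials span its invariant sections. Since $T$ is dense, an invariant section lies in the subbundle $\Sym^m \F \otimes \O(L)$ exactly when its value at $1_T$ does.
\end{proof}

Call $A \subset \{1, \ldots, n\}$ a \emph{nonface} if the corresponding rays lie in no common cone or, equivalently, if $\bigcap_{j \in A} D_j$ is empty. A nonface has at least two elements. Our matrix requires one nonface for each row, and these two nonfaces should satisfy
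\begin{equation} \label{eq:AB}
1,2,3 \in A, \qquad 2,3 \in B, \qquad 1 \notin B, \qquad |A| + |B| \leq r+2. \tag{*}
\end{equation}
We find them using the following classical fact \cite[Section~1.3]{Matousek}, which is proved by separating the positive and negative terms of an affine dependence.

\begin{Radon}
Any $d+2$ points in $\R^d$ can be partitioned into two sets whose convex hulls meet.
\end{Radon}

\begin{lem} \label{lem:nonfaces}
If $n \geq d+3$ and $r \geq \max\{d,3\}$ then, for a suitable numbering of the rays, there are nonfaces $A$ and $B$ satisfying \eqref{eq:AB}.
\end{lem}

\begin{proof}
It is enough to find two distinct nonfaces, of total size at most $r+2$, with at least two elements in common. Since $X$ is smooth and projective, its fan consists of the cones over the proper faces of a simplicial polytope in $\R^d$. A face is disjoint from the convex hull of the vertices outside it. So Radon's theorem partitions any $d+2$ indices into two nonfaces $P$ and $Q$.

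If some such partition has a part $P$ with $2|P| \leq r+1$, take $P$ and $P \cup \{q\}$, for any $q \in Q$. Otherwise $r = d$, and both parts of every such partition have exactly $(r+2)/2$ elements, hence at least three. Fix one partition $P \sqcup Q$, exchange an element of $P$ for an index outside $P \cup Q$, and partition the resulting $d+2$ indices into nonfaces $P'$ and $Q'$. We may label these so that $|Q \cap Q'| \geq 2$. If $Q' \neq Q$, take $Q$ and $Q'$. If $Q' = Q$, then $P'$ differs from $P$ only by the exchange, and we take $P$ and $P'$.
\end{proof}

\section{Kernel bundles and Cox rings} \label{sec:kernel}

In this section we assume that $n \geq 4$, and fix nonfaces $A$ and $B$ satisfying \eqref{eq:AB} and an element $\lambda \in \k^*$ of infinite order. Write $A'$ and $B'$ for the sets of indices greater than $3$ in $A$ and $B$. Set
\begin{gather*}
G_1 = 3D_1, \qquad G_2 = 3D_2, \qquad G_3 = 3D_3, \\
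G_4 = 2D_1 + 2D_2, \qquad G_5 = 2D_1 + 2D_3,
\end{gather*}
and
\[
\E = \bigoplus_{j=1}^5 \O(-G_j) \oplus \bigoplus_{j \in A'} \O(-2D_1 - D_j) \oplus \bigoplus_{j \in B'} \O(-D_j) \oplus \O(-D_4)^{\oplus p},
\]
where $p = r+2-|A|-|B|$, so that $\E$ has rank $r+2$. Denote the components of a local section in the first three groups of summands by $g_j$, $a_j$, and $b_j$. We define an equivariant map $\varphi = (\varphi_1, \varphi_2) \colon \E \to \O(-2D_1) \oplus \O$ by the following sums of rational functions:
\[
\varphi_1 = g_1 - g_4 + g_5 + \sum_{j \in A'} a_j, \qquad
\varphi_2 = g_2 + g_3 + g_4 - \lambda g_5 + \sum_{j \in B'} b_j.
\]

\begin{thm} \label{thm:kernel}
The kernel $\F$ of $\varphi$ is a toric vector bundle of rank $r$, and $\cR(\P(\F))$ is not Noetherian.
\end{thm}

We will deduce this from a statement about ternary forms. Let $z_1, \ldots, z_5$ be the basis vectors at $1_T$ of the first five summands of $\E$. The kernel of $\varphi$ on their span has basis
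\[
u_1 = z_2 - z_3, \qquad u_2 = \lambda z_3 - z_1 + z_5, \qquad u_3 = z_1 - z_2 + z_4.
\]
For $i = 1,2,3$, let $w_i$ be the weighted degree on $\k[z_1, \ldots, z_5]$ in which the weight of $z_j$ is the coefficient of $D_i$ in $G_j$. So $w_i(f)$ is the largest weight of a monomial of $f$, and the three weight vectors are
\[
(3,0,0,2,2), \qquad (0,3,0,2,0), \qquad (0,0,3,0,2).
\]
Let $V(m,a)$ be the space of forms $f$ of degree $m$ in $u_1, u_2, u_3$ such that $w_i(f) \leq a$ for $i = 1,2,3$.

\begin{prop} \label{prop:forms}
The spaces $V(m,a)$ have the following properties.
\begin{enumerate}
\item For every $m$, the dimension of $V(m,2m)$ is at most one.
\item For $m = 3b+1$ with $b \geq 0$, the dimension of $V(m,2m+1)$ is at least $3b+3$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the linear forms
\begin{align*}
\ell_1 &= u_2 + u_3 = \lambda z_3 - z_2 + z_4 + z_5, \\
\ell_2 &= u_3 + u_1 = z_1 - z_3 + z_4, \\
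\ell_3 &= \lambda u_1 + u_2 = \lambda z_2 - z_1 + z_5.
\end{align*}
By inspection, $w_i(u_i) = 0$, $w_i(\ell_i) = 2$, and $w_i(u_j) = 3$ for $j \neq i$. Read the indices modulo three. The parts of highest $w_i$-weight in $u_i$, $\ell_i$, and $u_{i+1}$ are linear forms in disjoint sets of variables, so they are algebraically independent. Therefore, when a form $f$ of degree $m$ is expanded in the monomials $u_i^\alpha \ell_i^\beta u_{i+1}^\gamma$, the terms of highest weight cannot cancel, and $w_i(f)$ is the largest value of
\begin{equation} \label{eq:weight}
2\beta + 3\gamma = 2m + \gamma - 2\alpha
\end{equation}
among the monomials that occur.

Suppose $m > 0$ and $f \in V(m,2m)$. By \eqref{eq:weight}, a monomial of $f$ with $\alpha = 0$ also has $\gamma = 0$. So $f$ is congruent modulo $u_i$ to a scalar multiple of $\ell_i^m$, for each $i$. Write $f$ as a polynomial in $u_1, u_2, u_3$, and let $c_j$ be the coefficient of $u_j^m$. The three congruences give
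\[
c_2 = c_3, \qquad c_3 = c_1, \qquad c_1 = \lambda^m c_2.
\]
Since $\lambda^m \neq 1$, all of the $c_j$ vanish, and so do the three scalars. Hence $f$ is divisible by $h = u_1u_2u_3$. As $w_i(h) = 6$ for each $i$, the quotient $f/h$ lies in $V(m-3, 2m-6)$. The first claim follows by induction on $m$.

Now let $m = 3b+1$. By \eqref{eq:weight}, the inequality $w_i(f) \leq 2m+1$ says that the coefficients with $2\alpha + 2 \leq \gamma \leq m - \alpha$ vanish. This is a set of
\[
\sum_{\alpha = 0}^{b} 3(b - \alpha) = 3 \binom{b+1}{2}
\]
linear conditions for each $i$. Therefore
\[
\dim V(m,2m+1) \geq \binom{3b+3}{2} - 9\binom{b+1}{2} = 3b+3. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Since $B$ is a nonface, the ideal sheaves $\O(-3D_2)$, $\O(-3D_3)$, and $\O(-D_j)$ for $j \in B'$ add up to $\O$. These summands of $\E$ are killed by $\varphi_1$, so the image of $\varphi$ contains $0 \oplus \O$. Since $A$ is a nonface, the ideal sheaves $\O(-D_1)$, $\O(-2D_2)$, $\O(-2D_3)$, and $\O(-D_j)$ for $j \in A'$ also add up to $\O$. Multiplying by $\O(-2D_1)$, we see that $\varphi_1$ is surjective. Hence $\varphi$ is surjective, and $\F$ is a toric subbundle of $\E$ of rank $r$.

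Let $D = D_1 + D_2 + D_3$, and apply Lemma~\ref{lem:sections} with $L = aD$. Each summand of $\E$ is $\O(-G)$ with $G$ effective and, after the first five, $G$ contains some $D_j$ with $j > 3$. So an element of $R(m,aD)$ involves only $z_1, \ldots, z_5$. For subspaces $F$ and $W$ of a vector space one has $\Sym F \cap \Sym W = \Sym(F \cap W)$, as is seen in a basis adapted to both. Thus such an element is a form in $u_1, u_2, u_3$. The remaining conditions in the lemma are $w_i \leq a$ for $i = 1,2,3$, and we conclude that
\[
R(m,aD) = V(m,a).
\]

Consider the ideal of $\cR(\P(\F))$ generated by all of the graded pieces $R(m,(2m+1)D)$. If it is finitely generated, then it is generated by elements $f_1, \ldots, f_t$ with $f_j \in R(m_j,(2m_j+1)D)$. Comparing degrees in \eqref{eq:cox} gives
\[
V(m,2m+1) = \sum_{m_j \leq m} f_j \cdot V(m-m_j, \, 2(m-m_j))
\]
for every $m$. By the first part of Proposition~\ref{prop:forms}, the right hand side has dimension at most $t$. This contradicts the second part.
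\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:nonfaces} supplies $A$ and $B$, and Theorem~\ref{thm:kernel} supplies $\F$. If $\F$ were split, then $\P(\F)$ would be a toric variety, and its Cox ring would be a polynomial ring in finitely many variables.
\end{proof}

\section{Some complements}

The two observations in this section are not needed for Theorem~\ref{thm:main}. The first removes the condition on the number of rays for surfaces, and the second recovers the presentation of the Cox ring on which the original proof was based.

\subsection{Surfaces with few rays}
Let $X$ be any smooth projective toric surface, choose any three rays, and define $\varphi$ using only the first five summands of $\E$. Its kernel $\F$ is reflexive, hence locally free, and $\varphi$ is surjective away from the finite set $D_2 \cap D_3$. Sections of vector bundles extend across this set, so the conclusion of Lemma~\ref{lem:sections} still holds, and the rest of the proof of Theorem~\ref{thm:kernel} is unchanged. Thus, if $\k^*$ has an element of infinite order, every smooth projective toric surface carries a toric vector bundle of rank three whose projectivization is not a Mori dream space.

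\subsection{Blowups along linear subspaces}
Suppose the Klyachko filtration \cite{Klyachko} of $\F$ for the $j$th ray is $F$ in degrees at most zero, a proper subspace $F_j$ in degree one, and zero in higher degrees. This means that, on the invariant affine open set $U_j$ of that ray,
\[
\F \cong (F_j \otimes \O(D_j)) \oplus (F_j' \otimes \O),
\]
where $F_j'$ is a complement of $F_j$ in $F$. Assume that $F_1, \ldots, F_s$ are distinct and of dimension at least two, and that $F_j = 0$ for $j > s$. Let $I_j \subset \Sym F$ be the ideal generated by $F_j$ and, for $j \leq s$, let $W_j \subset \P(F)$ be the linear subspace it defines. Form $Y$ by blowing up the strict transforms of the $W_j$ and of their intersections, in order of increasing dimension, and then deleting all exceptional divisors other than the divisors $E_1, \ldots, E_s$ that dominate $W_1, \ldots, W_s$.

The following is \cite[Theorem~3.3]{GHPS}. The proof specializes the description of the Cox ring as a multi-Rees algebra in \cite{KavehManon}, and is close to \cite[Lemmas~5.1 and~5.2]{GHPS}; we claim no novelty for it.

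\begin{prop}
There is an isomorphism $\cR(\P(\F)) \cong \cR(Y)[x_{s+1}, \ldots, x_n]$.
\end{prop}

\begin{proof}
Put $I_j^e = \Sym F$ for $e \leq 0$, and let $L = \sum a_j D_j$. Over $U_j$, a monomial with $e$ factors from $F_j$ and $m-e$ from $F_j'$ spans a summand $\O((a_j+e)D_j)$ of $\Sym^m \F \otimes \O(L)$. So the invariant rational section with value $f$ at $1_T$ is regular on $U_j$ exactly when $f \in I_j^{-a_j}$. The $U_j$ cover $X$ up to codimension two, and \eqref{eq:cox} becomes
\[
\cR(\P(\F)) = \bigoplus_{a \in \Z^n} \big( I_1^{-a_1} \cap \cdots \cap I_n^{-a_n} \big) \, x^a \ \subset \ (\Sym F)[x_1^{\pm 1}, \ldots, x_n^{\pm 1}].
\]
On the other hand, the hyperplane class $H$ and the $E_j$ form a basis of $\Cl(Y)$, and the order of a form along $E_j$ is its $I_j$-adic order. So the sections of $mH + \sum a_j E_j$ are the forms of degree $m$ in $\bigcap_{j \leq s} I_j^{-a_j}$, and $\cR(Y)$ is given by the same formula with $s$ in place of $n$. For $j > s$ the ideal $I_j$ is zero, and imposes only the condition $a_j \geq 0$.
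\end{proof}

\end{document}
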